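\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Sch}{\mathcal S_p(\mathcal X)}
\newcommand{\one}{\mathbf 1}

\begin{document}
\baselineskip16pt

\title[Strichartz's theorem for multipliers on trees]
{A Short Proof of Strichartz's Theorem for Multipliers on Homogeneous Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Rano and Sarkar concerns a uniformly bounded sequence of tempered distributions on a homogeneous tree, in which a multiplier takes each term to a fixed multiple of the next. If that multiple has extremal modulus, shared by only finitely many values of the symbol, then each term is a finite sum of eigendistributions. We give a short proof by forming a Fourier series in the index of the sequence, whose support is located by a telescoping sum. One argument gives all three versions of the theorem and shows that a one-sided sequence always suffices. We then deduce the version for weak $L^p$-functions and holomorphic functions of the Laplacian.
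\end{abstract}

\maketitle

\section{Introduction}
Roe's characterization of the sine function \cite{Roe} was carried to higher dimensions by Strichartz \cite{S} in the following form.

\begin{Theorem}\label{strichartz}
Let $f_k$, $k\in\Z$, be functions on $\R^n$ with $\Delta f_k=f_{k+1}$ for every $k$. If $\sup_k\|f_k\|_\infty<\infty$, then $\Delta f_0=-f_0$.
\end{Theorem}

Howard and Reese \cite{HR} allowed polynomial growth. Versions for rank one symmetric spaces are due to Kumar, Ray and Sarkar \cite{KRS} and, for multipliers, to Naik and Sarkar \cite{NS}. The method of \cite{NS} was recently adapted to functions of exponential growth on $\R^n$ in \cite{PB}. On a homogeneous tree $\X$, the Laplacian was treated in \cite{KR2}. Rano and Sarkar \cite[Theorems 4.3--4.5]{RS} then passed to arbitrary multipliers on the $L^p$-tempered distributions, $1\le p<2$. Our aim is to give a simpler proof of their result, which is Theorem \ref{main} below.

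Roe's argument uses cut-off functions to locate the support of a Fourier transform. On $\X$ the transforms of test functions are holomorphic in a strip, so there are no cut-offs in the spectral variable. In \cite{RS} they are replaced by estimates for high powers of the symbol, on regions that vary with the power. This produces generalized eigendistributions. These are separated by Hermite interpolation, a further lemma lowers their order, and a last step removes an assumption of radiality.

Our observation is that cut-offs are still available in the variable dual to the index $k$. Given the sequence $\{T_k\}$ and a vertex $x$, we consider the scalar series $\sum_kT_k(x)e^{-ik\theta}$. A telescoping sum shows that it has finite support, and the theorem follows. No asymptotic analysis of the symbol is needed, and the maximum case, the minimum case and the vanishing statements are proved together. We also find that the nonvanishing hypothesis of \cite[Theorem 4.5]{RS} can be dropped, and we avoid a step of \cite{RS} which is not valid for every admissible symbol (Remark \ref{contact}).

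The ideas behind this are classical. The passage from finite support to exponential polynomials is the one used by Roe. Treating the whole sequence as the basic object in Roe's theorem goes back to Wallen \cite{W}. The principle that the frequencies of an orbit lie in the unimodular spectrum of the operator is familiar from the theorems of Gelfand \cite{G} and of Katznelson and Tzafriri \cite{KT}; see also \cite{M}. We use none of these theorems, and no result of \cite{RS}. Theorem \ref{main} rests only on the basic formulas for spherical functions and on the structure of distributions supported at a point.

Section \ref{prelim} fixes the notation and inverts the spherical transform, and Section \ref{mult} records what we need about multipliers. The main theorem is proved in Section \ref{general}. In Section \ref{functions} we deduce the results of \cite[Theorems 5.5 and 5.6]{RS} on weak $L^p$-functions.

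\section{Preliminaries}\label{prelim}

\subsection{Generalities}
We write $\Z_+=\{0,1,2,\ldots\}$ and $\C^\times=\C\setminus\{0\}$. Throughout, $1\le p<2$ is fixed, $p'$ is the conjugate index, and
$$\delta=\frac1p-\frac12,\qquad S_p=\{z\in\C:|\Im z|\le\delta\}.$$
The letter $C$ stands for positive constants which may change from line to line.

\subsection{Homogeneous trees and spherical functions}
Let $\X$ be the homogeneous tree of degree $q+1$, $q\ge2$, with its graph distance $d$ and counting measure. Fix a vertex $o$ and put $|x|=d(o,x)$. The sphere $S(x,n)$ has $(q+1)q^{n-1}$ points for $n\ge1$. The indicator of $\{x\}$ is denoted by $\one_x$. A function $\varphi$ is radial if it depends only on $|x|$, and then $\varphi(n)$ is its value on $S(o,n)$.

Let $\mathcal M_nf(x)$ be the mean of $f$ over $S(x,n)$. The Laplacian is $\Lap=I-\mathcal M_1$. For $z\in\C$ we always write $w=q^{iz}$, and we put
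$$\tau=\frac{2\pi}{\log q},\qquad \gamma(z)=1-\frac{q^{1/2}}{q+1}(w+w^{-1}).$$
Let $\Omega$ be the set of geodesic rays $\omega=(\omega_n)$ issuing from $o$, with the probability measure invariant under the isometries fixing $o$. The Poisson transform of $F\in L^1(\Omega)$ is
$$\mathcal P_zF(x)=\int_\Omega q^{(1/2+iz)h_\omega(x)}F(\omega)\,d\omega,\qquad h_\omega(x)=\lim_{n\to\infty}\big(n-d(x,\omega_n)\big).$$
The spherical function $\phi_z=\mathcal P_z1$ is radial, and clearly $|\phi_z|\le\phi_{i\Im z}$. We use two standard facts \cite[Chapter 3]{FTP}. First, there are polynomials $p_n$ such that
\begin{equation}\label{mean}
\mathcal M_n=p_n(\Lap),\qquad p_n(\gamma(z))=\phi_z(n),\qquad \mathcal M_n\phi_z=\phi_z(n)\phi_z.
\end{equation}
Secondly, for $w\ne\pm1$,
\begin{equation}\label{spherical}
\phi_z(n)=q^{-n/2}\big(\mathbf c(z)w^n+\mathbf c(-z)w^{-n}\big),\qquad
\mathbf c(z)=\frac{qw-w^{-1}}{(q+1)(w-w^{-1})}.
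\end{equation}

\subsection{Schwartz spaces and tempered distributions}
The Schwartz space $\Sch$ consists of the functions $\varphi$ on $\X$ for which all the norms
$$\nu_m(\varphi)=\sup_{x\in\X}\,(1+|x|)^mq^{|x|/p}|\varphi(x)|,\qquad m\in\Z_+,$$
are finite. Its radial elements form the subspace $\Sch^\#$. An $L^p$-tempered distribution is a continuous linear functional $T$ on $\Sch$. The part of $\varphi$ in $\{|x|>n\}$ has $\nu_m$-norm at most $\nu_{m+1}(\varphi)/(1+n)$, so finitely supported functions are dense. Hence $T$ is determined by the numbers $T(x):=\langle T,\one_x\rangle$.

\subsection{The spherical Fourier transform}
Let $\Hol$ be the algebra of even, $\tau$-periodic functions on $S_p$ which are holomorphic in the interior and whose derivatives of all orders extend continuously to $S_p$. We put
$$\|\psi\|_m=\max_{0\le r\le m}\ \sup_{S_p}|\psi^{(r)}|.$$
The spherical transform of $\varphi\in\Sch^\#$ is $\widehat\varphi(z)=\sum_x\varphi(x)\phi_z(x)$. The next proposition is known (see \cite[Theorem A.1]{KR2} for $p>1$). We include the short proof, which amounts to inverting the Abel transform.

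\begin{Proposition}\label{inversion}
The map $\varphi\mapsto\widehat\varphi$ is a bijection from $\Sch^\#$ onto $\Hol$. Its inverse $\psi\mapsto\psi^\vee$ satisfies $\nu_m(\psi^\vee)\le C_m\|\psi\|_m$ for all $m\in\Z_+$.
\end{Proposition}

\begin{proof}
For $n\ge0$ let
$$U_n=w^n+w^{n-2}+\cdots+w^{-n}=\frac{w^{n+1}-w^{-n-1}}{w-w^{-1}},$$
and set $U_{-1}=U_{-2}=0$. By \eqref{spherical}, $\#S(o,n)\,\phi_z(n)=q^{n/2}U_n-q^{(n-2)/2}U_{n-2}$. Therefore
\begin{equation}\label{abel}
\widehat\varphi=\sum_{n\ge0}q^{n/2}\big(\varphi(n)-\varphi(n+2)\big)U_n.
\end{equation}
Since $\|U_n\|_m\le C_m(1+n)^{m+1}q^{n\delta}$, the series converges in each norm and $\widehat\varphi\in\Hol$. If $\widehat\varphi=0$, then multiplying \eqref{abel} by $w-w^{-1}$ and comparing Fourier coefficients gives $\varphi(n)=\varphi(n+2)$ for all $n$. As $\varphi(n)\to0$, this forces $\varphi=0$.

Now let $\psi\in\Hol$. The function $(w-w^{-1})\psi$ is odd and periodic, so on $\R$ it has a Fourier expansion $\sum_{n\ge0}c_n(w^{n+1}-w^{-n-1})$. By Cauchy's theorem, the coefficient $c_n$ of $w^{n+1}$ may be computed on the line $\Im z=-\delta$, where $|w|=q^\delta$. Integrating by parts $m$ times there, we get
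$$|c_n|\le C_m\|\psi\|_m(1+n)^{-m}q^{-n\delta}.$$
Thus $\varphi(n)=\sum_{l\ge0}q^{-(n+2l)/2}c_{n+2l}$ satisfies $\nu_m(\varphi)\le C_m\|\psi\|_m$ for every $m$. By \eqref{abel}, $\widehat\varphi=\sum_nc_nU_n=\psi$ on $\R$, and hence on $S_p$.
\end{proof}

\section{Multipliers and their symbols}\label{mult}
A \emph{multiplier} is a continuous operator $\Lambda$ on $\Sch$ of the form
$$\Lambda\varphi(x)=\sum_{y\in\X}\varphi(y)K(d(x,y)).$$
The kernel $K=\Lambda\one_o$ lies in $\Sch^\#$, and $\kappa=\widehat K\in\Hol$ is the \emph{symbol} of $\Lambda$. For example, $\Lap$ is a multiplier with symbol $\gamma$. A multiplier acts on distributions by $\langle\Lambda T,\varphi\rangle=\langle T,\Lambda\varphi\rangle$.

For $x\in\X$ and $\psi\in\Hol$, let $\psi^\vee_x(y)=\psi^\vee(d(x,y))$. These are the only test functions we shall need.

\begin{Lemma}\label{test}
Let $\Lambda$ be a multiplier with symbol $\kappa$. For $x\in\X$, $\psi\in\Hol$ and $m\in\Z_+$,
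$$1^\vee_x=\one_x,\qquad \nu_m(\psi_x^\vee)\le C_{x,m}\|\psi\|_m,\qquad \Lambda\psi^\vee_x=(\kappa\psi)^\vee_x.$$
\end{Lemma}

\begin{proof}
The first assertion holds because $\widehat{\one_o}=1$. The second follows from Proposition \ref{inversion} and $|y|\le|x|+d(x,y)$. Since $\Lambda$ commutes with isometries, it suffices to prove the third for $x=o$. The function $\Lambda\psi^\vee$ is radial, and by \eqref{mean} its transform is
$$\sum_y\psi^\vee(y)\sum_vK(d(v,y))\phi_z(v)=\sum_y\psi^\vee(y)\kappa(z)\phi_z(y)=\kappa(z)\psi(z).$$
The same computation with $|\psi^\vee|$, $|K|$ and $\phi_{i\Im z}$ justifies the change in the order of summation.
\end{proof}

\section{The theorem for general multipliers}\label{general}
The following proposition is the heart of the proof.

\begin{Proposition}\label{key}
Let $\kappa\in\Hol$, and suppose that $E=\{\zeta\in\kappa(S_p):|\zeta|=1\}$ is finite. Let $u_k$, $k\in\Z$, be linear functionals on $\Hol$ such that, for some $C$ and $m$,
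\begin{equation}\label{orbit}
u_k(\kappa\psi)=u_{k+1}(\psi),\qquad |u_k(\psi)|\le C(1+|k|)^m\|\psi\|_m\qquad(k\in\Z,\ \psi\in\Hol).
\end{equation}
If $a_k=u_k(1)$ is bounded for $k\ge0$ or for $k\le0$, then there are constants $c_\zeta$ with
$$a_k=\sum_{\zeta\in E}c_\zeta\zeta^k\quad\text{for all }k\in\Z.$$
\end{Proposition}

\begin{proof}
The $a_k$ grow at most polynomially, so
$$\langle D,\chi\rangle=\sum_{k\in\Z}a_k\chi_k,\qquad\text{where }\chi_k=\frac1{2\pi}\int_0^{2\pi}\chi(\theta)e^{-ik\theta}\,d\theta,$$
defines a distribution $D$ on $\R/2\pi\Z$. Let $\chi$ be smooth and zero near each $\theta$ with $e^{i\theta}\in E$. Put
$$\psi_k(z)=\frac1{2\pi}\int_0^{2\pi}\frac{\chi(\theta)}{e^{i\theta}-\kappa(z)}\,e^{-ik\theta}\,d\theta.$$
Since $\kappa(S_p)$ is compact, the denominator is bounded away from zero on the support of $\chi$. Hence $\psi_k\in\Hol$, and $m+2$ integrations by parts in $\theta$ give $\|\psi_k\|_m\le C(1+|k|)^{-m-2}$. Moreover, $\psi_{k-1}-\kappa\psi_k$ is the constant function $\chi_k$. Applying $u_k$, we obtain
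$$a_k\chi_k=u_k(\psi_{k-1})-u_{k+1}(\psi_k).$$
By \eqref{orbit}, $u_k(\psi_{k-1})\to0$ as $k\to\pm\infty$. The sum over $k$ therefore telescopes to $\langle D,\chi\rangle=0$.

So $D$ is supported in the finite set $\{\theta:e^{i\theta}\in E\}$. It is then a finite linear combination of the point masses at these points and their derivatives \cite[Theorem 2.3.4]{H}. Consequently
$$a_k=\langle D,e^{ik\theta}\rangle=\sum_{\zeta\in E}Q_\zeta(k)\zeta^k$$
for some polynomials $Q_\zeta$. Suppose that the largest of their degrees is $N\ge1$, and let $b_\zeta$ be the coefficient of $k^N$ in $Q_\zeta$. Dividing by $k^N$, we see that $\sum_\zeta b_\zeta\zeta^k\to0$ along the half-line on which $a_k$ is bounded. For $\eta\in E$, multiply by $\eta^{-k}$ and take Ces\`aro means along that half-line. This gives $b_\eta=0$ for every $\eta$, a contradiction. Hence all the $Q_\zeta$ are constant.
\end{proof}

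We can now state and prove the main result.

\begin{Theorem}\label{main}
Let $1\le p<2$, let $\Lambda$ be a multiplier on $\Sch$ with symbol $\kappa$, and let $A\in\C^\times$. Assume that one of the following holds:
\begin{enumerate}
\item[(I)] $|A|\ge\max_{S_p}|\kappa|$ and $J=\{0,-1,-2,\ldots\}$;
\item[(II)] $|A|\le\min_{S_p}|\kappa|$ and $J=\{0,1,2,\ldots\}$.
\end{enumerate}
Assume also that $\kappa(S_p)$ meets the circle $|\zeta|=|A|$ in finitely many distinct points $A_1,\ldots,A_j$, where $j\ge0$. Let $\{T_k\}_{k\in J}$ be $L^p$-tempered distributions such that
\begin{enumerate}
\item[(i)] $\Lambda T_k=AT_{k+1}$ whenever $k,k+1\in J$;
\item[(ii)] for some $M>0$ and $m\in\Z_+$, $|\langle T_k,\varphi\rangle|\le M\nu_m(\varphi)$ for all $k\in J$ and $\varphi\in\Sch$.
\end{enumerate}
Then $P(\Lambda)T_0=0$, where $P(\zeta)=\prod_{i=1}^j(\zeta-A_i)$. In particular:
\begin{enumerate}
\item[(a)] if $j\ge1$, then $T_0=T_{0,1}+\cdots+T_{0,j}$ for unique $L^p$-tempered distributions $T_{0,i}$ with $\Lambda T_{0,i}=A_iT_{0,i}$;
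\item[(b)] if $j=0$, that is, if the inequality in \textup{(I)} or \textup{(II)} is strict, then $T_0=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Replacing $\Lambda$ by $\Lambda/A$, we may assume that $A=1$.

\noindent\textbf{Step 1:} Fix $x\in\X$ and define functionals on $\Hol$ by
$$u_k(\psi)=\langle T_k,\psi^\vee_x\rangle\quad(k\in J),\qquad\quad u_k(\psi)=u_0(\kappa^k\psi)\quad(k\notin J).$$
Negative powers occur only in case (II), where $|\kappa|\ge1$, so they belong to $\Hol$. We check \eqref{orbit}. The recurrence follows from (i) and Lemma \ref{test} if $k,k+1\in J$, and from the definition otherwise. For $k\in J$, hypothesis (ii) and Lemma \ref{test} give $|u_k(\psi)|\le C\|\psi\|_m$; in particular $u_k(1)$ is bounded on $J$.

For $k\notin J$, each derivative of $\kappa^k$ of order at most $m$ is a linear combination of the functions
$$k(k-1)\cdots(k-r+1)\,\kappa^{k-r},\qquad 0\le r\le m,$$
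whose coefficients are bounded functions independent of $k$. In case (II) we have $k<0$ and $|\kappa|\ge1$. In case (I) we have $k>0$ and $|\kappa|\le1$, and the terms with $r>k$ are absent. In both cases $|\kappa^{k-r}|\le1$ in every term that occurs. Hence $|u_k(\psi)|\le C\|\kappa^k\psi\|_m\le C(1+|k|)^m\|\psi\|_m$.

\noindent\textbf{Step 2:} By Lemma \ref{test}, \eqref{orbit} and Proposition \ref{key}, there are constants $c_i$ such that
$$(\Lambda^kT_0)(x)=u_0(\kappa^k)=u_k(1)=\sum_{i=1}^jc_iA_i^k\quad\text{for all }k\ge0.$$
Thus $(P(\Lambda)T_0)(x)=\sum_ic_iP(A_i)=0$. Since $x$ is arbitrary, $P(\Lambda)T_0=0$. For $j=0$ this is (b).

For (a), let $L_i(\zeta)=\prod_{l\ne i}(\zeta-A_l)/(A_i-A_l)$ and $T_{0,i}=L_i(\Lambda)T_0$. As $\sum_iL_i=1$ and $P$ divides $(\zeta-A_i)L_i$, this is a decomposition of the required kind. Applying $L_i(\Lambda)$ to any such decomposition shows that its $i$-th term is $L_i(\Lambda)T_0$, which proves uniqueness.
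\end{proof}

\begin{Remark}
Case (II) is \cite[Theorem 4.4]{RS}. Case (I) is \cite[Theorem 4.5]{RS} without the assumption that $\kappa$ has no zeros. It also gives \cite[Theorem 4.3]{RS}, which concerns bi-infinite sequences: simply discard the terms with $k>0$.
\end{Remark}

\begin{Remark}\label{contact}
In the arXiv version of \cite{RS}, Step 1 of the proof of Theorem 4.3 places the values of $\kappa/A_i$ near $1$ inside a disc of radius less than one, internally tangent to the unit circle at $1$. This means that they satisfy $|1-\zeta|^2\le C(1-|\zeta|^2)$, which the hypotheses do not guarantee. Indeed, put $\sigma=\delta\log q$ and $\kappa=e^{-g}$, where
$$g(z)=3-4\,\frac{\cos(z\log q)}{\cosh\sigma}+\frac{\cos(2z\log q)}{\cosh2\sigma}$$
is a quadratic polynomial in $\gamma(z)$. At the boundary points $z\log q=t\pm i\sigma$,
$$\Re g=2(1-\cos t)^2,\qquad \Im g=\pm(4\tanh\sigma\,\sin t-\tanh2\sigma\,\sin2t).$$
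By the maximum principle, $|\kappa|\le1$ and $\kappa(S_p)$ meets the unit circle only at $1$. But as $t\to0$, the quantity $1-|\kappa|^2$ has order $t^4$, while $|1-\kappa|^2$ has order $t^2$. The order of contact plays no role in Proposition \ref{key}.
\end{Remark}

\section{The theorem for functions of the Laplacian}\label{functions}
We now turn to functions in $L^{p',\infty}(\X)$. Here $\|f\|_{p',\infty}=\sup_{t>0}t\,(\#\{|f|>t\})^{1/p'}$, and $L^{\infty,\infty}=L^\infty$. For a finite set $B\subset\X$,
\begin{equation}\label{weak}
\sum_{y\in B}|f(y)|\le p\,\|f\|_{p',\infty}(\#B)^{1/p}.
\end{equation}
This is trivial for $p=1$, and otherwise follows by integrating $\min\{\#B,(\|f\|_{p',\infty}/t)^{p'}\}$ over $t>0$. Applying \eqref{weak} to the spheres about $o$, we find that $f$ is an $L^p$-tempered distribution, with
\begin{equation}\label{pairing}
\Big|\sum_yf(y)\varphi(y)\Big|\le C\|f\|_{p',\infty}\,\nu_2(\varphi).
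\end{equation}
Also, $\Lap$ preserves $L^{p',\infty}(\X)$, since $|\Lap f(x)|\le2\max_{d(x,y)\le1}|f(y)|$.

The next lemma takes the place of the boundary representation of generalized eigenfunctions used in \cite{RS}. As there, the point is that differentiating $\phi_z(n)$ in $z$ produces a factor $n$.

\begin{Lemma}\label{jordan}
Let $\Im z_0=-\delta$ and $\lambda=\gamma(z_0)$. If $f\in L^{p',\infty}(\X)$ and $(\Lap-\lambda)^2f=0$, then $(\Lap-\lambda)f=0$.
\end{Lemma}

\begin{proof}
Fix $x\in\X$. Expanding $p_n$ about $\lambda$ in \eqref{mean} gives
$$\mathcal M_nf(x)=p_n(\lambda)f(x)+p_n'(\lambda)\,(\Lap-\lambda)f(x).$$
The left side is $O(q^{-n/p'})$ by \eqref{weak}. At $z_0$ we have $|w|=q^\delta>1$ and $\mathbf c(z_0)\ne0$. So \eqref{spherical} shows that $p_n(\lambda)=\phi_{z_0}(n)=O(q^{-n/p'})$, whereas
$$|\gamma'(z_0)\,p_n'(\lambda)|=\big|\partial_z\phi_z(n)|_{z=z_0}\big|\sim|\mathbf c(z_0)|\,(\log q)\,n\,q^{-n/p'}\quad\text{as }n\to\infty.$$
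These estimates are compatible only if $(\Lap-\lambda)f(x)=0$.
\end{proof}

The last sentence of the next theorem, and nothing else, uses the following known result. \emph{If $\Im z=-\delta$, $g\in L^{p',\infty}(\X)$ and $\Lap g=\gamma(z)g$, then $g=\mathcal P_zF$ for some $F\in L^{p'}(\Omega)$.} See \cite[Theorem B]{KR1} for $1<p<2$ and \cite[Theorem 1.2]{Ra} for $p=1$.

\begin{Theorem}\label{laplacian}
Let $\Psi$ be nonconstant and holomorphic on a connected open set containing $\gamma(S_p)$. Let $\Lambda$, $A$ and $J$ be as in Theorem \ref{main}, with $\kappa=\Psi\circ\gamma$. Suppose that the functions $\{f_k\}_{k\in J}$ satisfy $\sup_k\|f_k\|_{p',\infty}<\infty$, and $\Lambda f_k=Af_{k+1}$ whenever $k,k+1\in J$.

Then only finitely many points $z=\alpha-i\delta$ with $-\tau/2<\alpha\le\tau/2$ satisfy $|\kappa(z)|=|A|$. If these are $z_1,\ldots,z_r$, then $f_0$ has a unique decomposition
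$$f_0=g_1+\cdots+g_r,\qquad g_l\in L^{p',\infty}(\X),\quad \Lap g_l=\gamma(z_l)g_l.$$
Moreover, $g_l=\mathcal P_{z_l}F_l$ for some $F_l\in L^{p'}(\Omega)$.
\end{Theorem}

\begin{proof}
By \eqref{pairing} and Theorem \ref{main}, $P(\Lambda)f_0=0$. The function $P\circ\Psi$ is not identically zero, so it has finitely many zeros in the compact set $\gamma(S_p)$. They are the values $\gamma(z)$ at the points $z\in S_p$ where $|\kappa(z)|=|A|$. By the open mapping theorem and (I) or (II), such points lie on the boundary of $S_p$. Now $\gamma$ is even and $\tau$-periodic, and $w+w^{-1}$ is injective on the circle $|w|=q^\delta$. Hence the $z_l$ are finite in number, and the zeros in question are the distinct numbers $\lambda_l=\gamma(z_l)$.

Let $R(\lambda)=\prod_l(\lambda-\lambda_l)$. For large $N$, the quotient $R^N/(P\circ\Psi)$ is holomorphic near $\gamma(S_p)$. Thus $R(\gamma)^N=P(\kappa)\psi$ for some $\psi\in\Hol$. Lemma \ref{test}, applied to $\Lap$ and to $\Lambda$, gives $R(\Lap)^N\one_x=P(\Lambda)\psi^\vee_x$. Therefore
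$$R(\Lap)^Nf_0(x)=\langle P(\Lambda)f_0,\psi^\vee_x\rangle=0\quad\text{for all }x\in\X.$$
Polynomials in $\Lap$ preserve $L^{p',\infty}(\X)$, so Lemma \ref{jordan} removes the repeated factors one at a time, leaving $R(\Lap)f_0=0$. Lagrange interpolation, as in Step 2 above, yields the unique decomposition. Each $g_l$ is a polynomial in $\Lap$ applied to $f_0$, and so lies in $L^{p',\infty}(\X)$. The Poisson representation is the result quoted above.
\end{proof}

\begin{Remark}
Theorem \ref{laplacian} contains \cite[Theorems 5.5 and 5.6]{RS}. From these, the statements of \cite{RS} on the Laplacian, the sphere and ball averages and the heat operator are obtained by locating the extrema of the respective symbols. Since case (I) allows the symbol to vanish, a backward sequence is enough for the sphere and ball averages as well.
\end{Remark}

\end{document}
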